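\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of Baumslag--Solitar groups]{The order of growth of Baumslag--Solitar groups with integral modulus}
\author{Claude}
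\date{Autonomous unpublished manuscript}

\begin{abstract}
Coornaert showed that in a non-elementary hyperbolic group, the ball of radius $n$ has cardinality comparable to $\lambda^n$, where $\lambda$ is the growth rate. We determine the order of growth of the Baumslag--Solitar groups $\BS(p,q)$ with $2\le |p|<|q|$ and $p\mid q$. It is $n\lambda^n$ for every finite generating set, so no word metric on these groups has purely exponential growth. We also prove a law of large numbers for heights in the Bass--Serre tree, and show that the corresponding law fails in the group. For all non-solvable generalized Baumslag--Solitar groups we obtain the upper bound $Cn^2\lambda^n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $B_n$ and $\partial B_n$ be the ball and the sphere of radius $n$ in the word metric. By submultiplicativity, the growth rate $\lambda=\lim(\#B_n)^{1/n}$ exists and $\#B_n\ge\lambda^n$. We study the size of the ratio $\#B_n/\lambda^n$. When this ratio is bounded, the growth is called \emph{purely exponential}. This is the case for non-elementary hyperbolic groups \cite{Co93}, and for non-elementary groups whose Cayley graph has a strongly contracting element \cite{Ya19}. See \cite{DY26} for recent counting results in arbitrary word metrics on acylindrically hyperbolic groups.

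The Baumslag--Solitar groups
\[
\BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle
\]
are among the simplest groups outside the reach of that theory. For the standard generators, the growth series is rational and explicitly known for $\BS(1,q)$ \cite{Br94,CEG94} and for $\BS(p,p)$ \cite{EJ92}. The case $2\le|p|<|q|$ has remained open. Work on it has concentrated on the family $p\mid q$, where Freden, Knudson and Schofield studied the growth of the subgroup $\langle a\rangle$ \cite{FKS11}, and Adams and Freden studied the growth of the Bass--Serre tree \cite{AF20}. Lower bounds for $\lambda$ appear in \cite{BE15,AF20}. As far as we know, the order of magnitude of $\#B_n/\lambda^n$ has not been determined even for $\BS(2,4)$ with its standard generators.

We determine it for the whole family $p\mid q$ and for all generating sets. Write $q=\pm kp$, and call the exponent sum of $t$ in a word its \emph{height}. The main steps are as follows.
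\begin{enumerate}
\item We cut each geodesic word at a highest point. This writes it as $uu'^{-1}$, where $u$ and $u'$ are \emph{ascending}, meaning that they end at their maximal height. Such words can be glued together and then recovered, up to powers of $a$, from the Bass--Serre tree. This gives a polynomial bound on $\#B_n/\lambda^n$.
\item A fixed power of $a$ can be pushed across any valley of the height profile, however deep. Thus an element whose geodesic has a valley of depth $D$ has at least $2^D$ short factorizations. Comparison with the polynomial bound shows that deep valleys are rare.
\item Words whose height hardly moves are also rare. Together with (2), this gives a gap: the words of sufficiently small vertical speed have growth rate less than $\lambda$.
\item The gap yields uniform upper and lower counting bounds for ascending words. An element of the ball can then turn from ascent to descent at any of about $n$ places, and each place accounts for about $\lambda^n$ elements.
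\end{enumerate}

Several of the tools come from other subjects. Cutting a path at a highest point goes back to Hammersley and Welsh \cite{HW62}, and Hutchcroft \cite{Hu19} used it with a height function given by a modular homomorphism. Obtaining uniform counting bounds from a gluing property is Bowen's method \cite{Bo74}. In (4) we use the form of that method due to Climenhaga and Thompson \cite{CT16}, in which each word is split into a good part and a remainder of smaller growth rate. The coexistence of two phases with opposite drift is familiar from the Dyck shift of Krieger \cite{Kr74}. Most of our work goes into proving the gap without any knowledge of the geodesics.

\begin{thma}\label{thm:A}
Let $p,q$ be integers with $2\le|p|<|q|$ and $p\mid q$. Let $S$ be any finite symmetric generating set of $\BS(p,q)$, with growth rate $\lambda$. Then there is $C\ge1$ such that
\[
C^{-1}n\lambda^n\le\#\partial B_n\le\#B_n\le Cn\lambda^n\qquad\text{for all }n\ge1.
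\]
In particular, no finite generating set of $\BS(p,q)$ has purely exponential growth.
\end{thma}

Theorem \ref{thm:A} is a special case of Theorem \ref{thm:main}, which covers a class of generalized Baumslag--Solitar groups and also describes the height of a typical element. We do not determine the order of growth when neither of $p,q$ divides the other. In that case Theorem \ref{thm:poly} shows that it lies between $\lambda^n$ and $n^2\lambda^n$.

\subsection*{Structure of the paper}
Notation and the general statements are in \S\ref{sec:defs}. In \S\ref{sec:gluing} we set up the gluing operation and prove Theorem \ref{thm:poly}. The gap is established in \S\ref{sec:gap}, and Theorem \ref{thm:main} is proved in \S\ref{sec:proof}.

\section{Definitions}\label{sec:defs}

\subsection{Generalized Baumslag--Solitar groups}

A \emph{generalized Baumslag--Solitar group}, or \emph{GBS group}, is the fundamental group of a finite graph of groups whose vertex and edge groups are infinite cyclic. Throughout, $\Gamma$ is a non-solvable GBS group and $T$ is its Bass--Serre tree, with combinatorial metric $d$.

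We use the following standard facts; see \cite[\S2]{Le07}. The tree $T$ has bounded valence, and any two vertex stabilizers are commensurable. The group $\Gamma$ preserves no vertex, end or line of $T$. Consequently it contains infinitely many hyperbolic elements whose pairs of endpoints are disjoint, and it has exponential growth.

Fix a vertex $o$ and a generator $a$ of its stabilizer. The \emph{modular homomorphism} $\Delta\colon\Gamma\to\QQ^*$ is defined by
\[
ga^mg^{-1}=a^{\Delta(g)m}\quad\text{for all sufficiently divisible }m.
\]
It is trivial on elliptic elements. For an elliptic $g$ with $g^m=a^{m'}$ and $m\ne0$, put $b(g)=m'/m$. Let each vertex group act on $\QQ$ by these translations, and let each stable letter $t$ act by multiplication by $\Delta(t)$. This respects the defining relations of $\Gamma$, so $b$ extends to a function $b\colon\Gamma\to\QQ$ with
\begin{equation}\label{eqn:cocycle}
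b(a)=1,\qquad b(gg')=b(g)+\Delta(g)b(g').
\end{equation}

Fix a finite symmetric generating set $S$, with word length $|\cdot|$ and growth rate $\lambda>1$. The letter $C$ denotes positive constants that may change from line to line. Unless we say otherwise, they depend only on $\Gamma$, $S$ and choices made once and for all. We often use the same symbol for a word and for the element it represents. By \eqref{eqn:cocycle}, a word $w=s_1\cdots s_n$ satisfies
\begin{equation}\label{eqn:b-bound}
|b(w)|\le C\sum_{j=0}^{n}|\Delta(s_1\cdots s_j)|.
\end{equation}

For a vertex $x$ in the orbit $\Gamma o$, define
\[
\|x\|=\min\{|g|: go=x\},\qquad T_n=\{x\in\Gamma o:\|x\|\le n\}.
\]
For each $x\in\Gamma o$ we fix a word $g_x$ of length $\|x\|$ with $g_xo=x$.

\subsection{Heights}

\begin{definition}
The group $\Gamma$ has \emph{integral modulus} if there is an integer $k\ge2$ such that $\{|\Delta(g)|:g\in\Gamma\}=k^{\ZZ}$. In this case the \emph{height} is the surjective homomorphism $h=\log_k|\Delta|\colon\Gamma\to\ZZ$.
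\end{definition}

Whenever heights appear, $\Gamma$ is assumed to have integral modulus. Since $h$ vanishes on vertex stabilizers, we can also define $h$ on the vertices of $T$ so that $h(o)=0$ and $h(gx)=h(g)+h(x)$. Put $\rho=\max_{s\in S}h(s)$.

For a word $w=s_1\cdots s_n$, let $h_j(w)=h(s_1\cdots s_j)$ and
\[
\alpha(w)=\max_{0\le j\le n}h_j(w),\qquad \beta(w)=\alpha(w)-h(w).
\]
We call $w$ \emph{ascending} if $\beta(w)=0$. Cutting any word $w$ at a time of maximal height gives
\begin{equation}\label{eqn:peak}
w=uu'^{-1},\qquad u,u'\text{ ascending},\quad h(u)=\alpha(w),\quad h(u')=\beta(w).
\end{equation}

For $j\ge0$, let $V_j$ be the set of vertices $uo$, where $u$ is an ascending word of height $j$, not necessarily geodesic. Let $V=\bigcup_jV_j$. For any word $w=s_1\cdots s_n$ we have
\begin{equation}\label{eqn:cover}
[o,wo]\subset\{o\}\cup\bigcup_{j<n}s_1\cdots s_j\,[o,s_{j+1}o].
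\end{equation}
Hence, if $C_0\ge0$ is the largest height of a vertex on one of the segments $[o,so]$ with $s\in S$, then
\begin{equation}\label{eqn:ceiling}
h\le j+C_0\ \text{ on }[o,x]\qquad\text{for every }x\in V_j.
\end{equation}

\subsection{Partition sums}

Let $\LLL$ be the collection of geodesic words, and let $\UUU\subset\LLL$ consist of the ascending ones. For $\CCC\subset\LLL$, let $\CCC_n\subset\partial B_n$ be the set of \emph{group elements} represented by words of length $n$ in $\CCC$, and put
\[
\Lambda(\CCC,n)=\lambda^{-n}\#\CCC_n.
\]
Subwords and inverses of geodesic words are geodesic. If every word of $\CCC$ is a word of $\CCC'$ followed by a word of $\CCC''$, then $\Lambda(\CCC,n)\le\sum_j\Lambda(\CCC',j)\Lambda(\CCC'',n-j)$. We use this inequality, and its versions with more factors, without further comment.

\subsection{Main results}

\begin{theorem}\label{thm:main}
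Let $\Gamma$ be a non-solvable GBS group with integral modulus, and let $S$ be any finite symmetric generating set. There are $C\ge1$ and $v>0$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{(\Roman*)}}]
\item\label{it:growth} For all $n\ge1$ we have $C^{-1}n\lambda^n\le\#\partial B_n\le\#B_n\le Cn\lambda^n$.
\item\label{it:tree} For all $n\ge0$ we have $C^{-1}\lambda^n\le\#T_n\le C\lambda^n$. For every $\sigma>0$,
\[
\lim_{n\to\infty}\frac{\#\{x\in T_n:|h(x)-vn|\ge\sigma n\}}{\#T_n}=0.
\]
\item\label{it:law} Let $I\subset\RR$ be an interval, and let $l$ be the length of $I\cap[-v,v]$. Every limit point of the sequence
\[
\frac{\#\{g\in B_n:h(g)/n\in I\}}{\#B_n}
\]
lies in $[C^{-1}l,\,Cl]$.
\end{enumerate}
\end{theorem}

For $\BS(p,q)$ with $|p|,|q|\ge2$, the group is non-solvable and the image of $\Delta$ is generated by $q/p$. Thus Theorem \ref{thm:A} follows from \ref{it:growth}. Without the assumption on the modulus we have the following weaker statement.

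\begin{theorem}\label{thm:poly}
Let $\Gamma$ be any non-solvable GBS group, and let $S$ be any finite symmetric generating set. Then for all $n\ge1$,
\[
\#T_n\le C\lambda^n\qquad\text{and}\qquad\#B_n\le Cn^2\lambda^n.
\]
Moreover, $\limsup_n(\#T_n)^{1/n}=\lambda$.
\end{theorem}

\section{Gluing in the Bass--Serre tree}\label{sec:gluing}

\subsection{Connecting elements}

The first lemma is a version for trees of the extension lemma of \cite{Ya19}, with a condition on heights added.

\begin{lemma}\label{lem:connect}
There are $f_1,f_2,f_3\in\Gamma$ and vertices $o_1,o_2,o_3$ such that for every $g\in\Gamma$ and every vertex $y$, some $i$ satisfies $go_i\in[o,gf_iy]$. If $\Gamma$ has integral modulus, we may require that $h(o_i)>C_0$ for all $i$.
\end{lemma}

\begin{proof}
Take a hyperbolic element $\tau$. In the case of integral modulus, take one with $h(\tau)>0$; any element of non-zero height is hyperbolic. Conjugating $\tau$ by powers of a hyperbolic element that shares no endpoint with it, we obtain conjugates $\tau_1,\tau_2,\tau_3$ with six distinct endpoints.

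Choose pairwise disjoint half-trees $D_i^+$ and $D_i^-$ containing the attracting and repelling endpoints of $\tau_i$, each cut off by an edge of the axis of $\tau_i$. Let $o_i$ be the vertex through which paths enter $D_i^+$. In the case of integral modulus, heights tend to $+\infty$ along the axis, so we may assume that $h(o_i)>C_0$. A high power $f_i$ of $\tau_i$ maps the complement of $D_i^-$ into $D_i^+$.

Given $g$ and $y$, choose $i$ with $g^{-1}o\notin D_i^+$ and $y\notin D_i^-$. Then $[g^{-1}o,f_iy]$ contains $o_i$.
\end{proof}

For $x,y\in\Gamma o$, apply Lemma \ref{lem:connect} with $g=g_x$, fix an index $i=i(x,y)$ that it provides, and define
\[
x*y=g_xf_iy.
\]
With $L=\max_i|f_i|$ and $r_0=\max_id(o,o_i)$, we have
\begin{equation}\label{eqn:star}
\|x*y\|\le\|x\|+\|y\|+L,\qquad d(x,[o,x*y])\le r_0.
\end{equation}
In the case of integral modulus we also have $|h(x*y)-h(x)-h(y)|\le C$.

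\subsection{Multiplicity}

\begin{lemma}\label{lem:monotone}
For every $r$ there is $C(r)$ with the following property. If $x,x'\in\Gamma o$ and $d(x,[o,x'])\le r$, then some prefix $u$ of $g_{x'}$ satisfies $\|u^{-1}x\|\le C(r)$, and
\[
\|x\|\le\|x'\|-C^{-1}d(x,x')+C(r).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:cover}, some prefix $u$ of $g_{x'}$ has $d(uo,x)\le r+C$. Balls in $T$ are finite, so $\|u^{-1}x\|\le C(r)$, and hence $\|x\|\le|u|+C(r)$. Each letter moves $o$ a bounded distance, so the rest of the word $g_{x'}$ has length at least $C^{-1}d(uo,x')\ge C^{-1}(d(x,x')-r-C)$.
\end{proof}

\begin{lemma}\label{lem:multiplicity}
Let $z\in\Gamma o$ and $n\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $C$ pairs $(x,y)$ satisfy $x*y=z$ and $\|x\|=n$.
\item If $\Gamma$ has integral modulus, at most $C$ pairs $(x,y)$ satisfy $x*y=z$ and $x\in V_n$.
\end{enumerate}
\end{lemma}

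\begin{proof}
Given $z$ and $x$, there are at most three choices of $y$. It is therefore enough to confine $x$ to a ball of bounded radius in $T$.

(a) Any two candidates $x,x'$ lie within $r_0$ of $[o,z]$. So one of them, say $x$, lies within $2r_0$ of the segment from $o$ to the other. Since $\|x\|=\|x'\|$, Lemma \ref{lem:monotone} gives $d(x,x')\le C$.

(b) The vertex $g_xo_i\in[o,z]$ has height greater than $n+C_0$. Let $z'$ be the first vertex of $[o,z]$ whose height exceeds $n+C_0$. Then
\[
z'\in[o,g_xo_i]\subset[o,x]\cup g_x[o,o_i],
\]
and $z'\notin[o,x]$ by \eqref{eqn:ceiling}. Thus $d(x,z')\le r_0$, and $z'$ depends only on $z$ and $n$.
\end{proof}

\subsection{First counting bounds}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $M_n=\#\{x\in\Gamma o:\|x\|=n\}$. By \eqref{eqn:star} and Lemma \ref{lem:multiplicity}(a), we have $\#T_{m+n+L}\ge C^{-1}M_n\#T_m$ for all $m$. Iterating gives $(M_n/C)^N\le\#B_{N(n+L)}$. Taking $N$th roots and letting $N\to\infty$ gives $M_n\le C\lambda^{n+L}$. Hence
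\begin{equation}\label{eqn:tree-upper}
\#T_n\le C\lambda^n.
\end{equation}

Given $g\in B_n$, cut a geodesic for $g$ after a prefix $u$ that maximizes $|\Delta(u)|$, and write $g=uu'^{-1}$. Put $x=uo$ and $y=u'o$. Then $\|x\|+\|y\|\le n$, and $g=g_xa^jg_y^{-1}$ for some $j\in\ZZ$. By \eqref{eqn:cocycle} and \eqref{eqn:b-bound},
\[
b(g)=b(g_xg_y^{-1})+j\Delta(g_x),\qquad |b(g)|\le Cn|\Delta(g_x)|.
\]
So at most $Cn$ values of $j$ occur for each pair $(x,y)$, and
\[
\#B_n\le Cn\sum_{m=0}^nM_m\,\#T_{n-m}.
\]
The remaining assertions follow from this and \eqref{eqn:tree-upper}.
\end{proof}

\begin{lemma}\label{lem:level}
If $\Gamma$ has integral modulus, then $\sum_{x\in V_j}\lambda^{-\|x\|}\le C$ for all $j\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:multiplicity}(b), the map
\[
(x_1,\dots,x_N)\mapsto x_1*(x_2*(\cdots*(x_N*o)))
\]
on $V_j^N$ is at most $C^N$-to-one. For $1<s\le2$, \eqref{eqn:star} therefore gives
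\[
\Big(\sum_{x\in V_j}\lambda^{-s\|x\|}\Big)^N\le(C\lambda^{2L})^N\sum_{z\in\Gamma o}\lambda^{-s\|z\|}.
\]
The last sum is finite by \eqref{eqn:tree-upper}. Take $N$th roots, let $N\to\infty$, and then let $s\downarrow1$.
\end{proof}

\section{A growth gap for slow words}\label{sec:gap}

From now on $\Gamma$ has integral modulus. The goal of this section is the following result.

\begin{proposition}\label{prop:gap}
There are $\eps,\delta>0$ such that the collection of \emph{slow words}
\[
\SSS=\{w\in\LLL:\alpha(w)+\beta(w)\le\eps|w|+\rho\}
\]
satisfies $\Lambda(\SSS,n)\le Ce^{-\delta n}$ for all $n$.
\end{proposition}

\subsection{Sliding}

Choose $m_0\ge1$ so that $m_0/\Delta(s)\in\ZZ$ and $s^{-1}a^{m_0}s=a^{m_0/\Delta(s)}$ for every $s\in S$. Put $c=a^{m_0}$ and $Z=\langle c\rangle$. The next lemma is the point at which we need $k$ to be an integer.

\begin{lemma}\label{lem:slide}
Let $w$ be a word in $S\cup\{c^{\pm1}\}$, and let $i\ge\alpha(w)$ be an integer. Then
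\[
w^{-1}c^{k^i}w=c^{k^i/\Delta(w)}=c^{\pm k^{i-h(w)}}.
\]
\end{lemma}

\begin{proof}
For every prefix $u$ of $w$, the number $k^i/\Delta(u)$ is an integer. For every letter $s$ and integer $N$, we have $s^{-1}c^Ns=a^{m_0N/\Delta(s)}$. The claim follows by induction along the prefixes.
\end{proof}

Take a word in $S$ of height $1$ and rearrange its letters in order of increasing height. This gives an ascending word $t$ with $h(t)=1$. Since $\alpha(t^{-1})=0$, Lemma \ref{lem:slide} gives $tct^{-1}=c^{\pm k}$. Thus $c^N=tc^{N'}t^{-1}c^{e}$ for some integers with $|N'|\le|N|/k$ and $|e|<k$. Repeating this, we obtain
\begin{equation}\label{eqn:distortion}
|c^N|\le C\log(2+|N|).
\end{equation}

\subsection{Valleys}

Let $w=w_1\cdots w_N$ be a word divided into blocks of length $n$. The quantity
\[
J(w)=\sum_{i=1}^N\alpha(w_i)-\alpha(w)
\]
measures the total depth of the valleys that straddle the boundaries between blocks. Since $h$ is additive,
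\begin{equation}\label{eqn:J}
\sum_{i=1}^N\big(\alpha(w_i)+\beta(w_i)\big)=2J(w)+\alpha(w)+\beta(w).
\end{equation}

\begin{lemma}\label{lem:valley}
There is $\kappa>1$ with the following property. Let $n,N\ge1$, and for each $g\in\partial B_{Nn}$ choose any geodesic $w_g$, divided into blocks of length $n$. Then
\[
\sum_{g\in\partial B_{Nn}}\lambda^{-Nn}\kappa^{J(w_g)}\le(Cn^3)^N.
\]
\end{lemma}

\begin{proof}
Fix $g$, and write $w=w_g$ and $h_j=h_j(w)$. Consider the pairs of integers $(i,\ell)$ with $1\le i\le N$ and
\[
h_{(i-1)n}<\ell\le h_{(i-1)n}+\alpha(w_i).
\]
Call such a pair \emph{matched} if $h_j\ge\ell$ for some $j<(i-1)n$. There is exactly one unmatched pair for each level $\ell\in\{1,\dots,\alpha(w)\}$, given by the first block that reaches it, and there are no others. So there are $J(w)$ matched pairs.

For a matched pair, let $j_-$ be the last time before $(i-1)n$ at which the height is at least $\ell$, and let $j_+$ be the first such time after $(i-1)n$. Then
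\[
h_j<\ell\ \text{ for }j_-<j<j_+,\qquad \ell\le h_{j_\pm}<\ell+\rho.
\]
Insert $c^{k^{\ell+\rho-h_{j_-}}}$ into $w$ at time $j_-$, and insert $c^{\pm k^{\ell+\rho-h_{j_+}}}$ at time $j_+$. By Lemma \ref{lem:slide}, the sign can be chosen so that the new word still represents $g$. We assign the first insertion to the block containing the letter after it, and the second to the block containing the letter before it. The two inserted elements have total length at most a constant $C_1$.

Lemma \ref{lem:slide} allows letters $c^{\pm1}$, so we can make these insertions for any set $E$ of matched pairs. The modified blocks give a factorization $g=g_1^E\cdots g_N^E$ with
\[
\sum_i|g_i^E|\le Nn+C_1\#E.
\]
Each letter of $w$ crosses at most $\rho$ levels, so each block receives at most $\rho n$ insertions. Hence $|g_i^E|\le C_2n$ for a constant $C_2$.

We claim that the factorization determines $E$. By \eqref{eqn:cocycle}, for $1\le m<N$ we have
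\[
b(g_1^E\cdots g_m^E)-b(w_1\cdots w_m)=\sum\pm m_0k^{\ell+\rho},
\]
where the sum is over the pairs in $E$ with $j_-<mn<j_+$, and the sign of each term does not depend on $E$. The matched pairs with $j_-<mn<j_+$ have distinct levels $\ell$, because the intervals $(j_-,j_+)$ belonging to one level are disjoint. Since $k\ge2$, a non-empty sum of distinct powers of $k$ with coefficients $\pm1$ is never zero. So the factorization determines which of these pairs lie in $E$. Each matched pair $(i,\ell)$ occurs for $m=i-1$, and the claim follows.

Put $\kappa=1+\lambda^{-C_1}$. Then
\[
\lambda^{-Nn}\kappa^{J(w)}=\sum_E\lambda^{-Nn-C_1\#E}
\le\sum_{\substack{g_1,\dots,g_N\in B_{C_2n}\\ g_1\cdots g_N=g}}\ \prod_{i=1}^N\lambda^{-|g_i|}.
\]
The sum of the right side over $g$ is at most $\big(\sum_{g'\in B_{C_2n}}\lambda^{-|g'|}\big)^N$. By Theorem \ref{thm:poly}, this is at most $(Cn^3)^N$.
\end{proof}

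\subsection{Flat words}

For $H\ge1$, let $\FFF^H=\{w\in\LLL:\alpha(w)+\beta(w)\le H\}$. To show that these words are rare, we must improve on the factor $n$ that came from the cocycle $b$ in the proof of Theorem \ref{thm:poly}. That factor reflects the time a word spends near its maximal height. For $u\in\UUU$, we measure this time by
\[
\omega(u)=\sum_{j=0}^{|u|}k^{h_j(u)-h(u)}\in[1,|u|+1].
\]

Let $U_j$ be the set of cosets $uZ$, where $u$ is any ascending word of height $j$. For a coset $x$, let $\|x\|$ be the least length of an element of $x$. The map $uZ\mapsto uo$ from $U_j$ to $V_j$ is at most $m_0$-to-one and does not increase $\|\cdot\|$. So $\sum_{x\in U_j}\lambda^{-\|x\|}\le C$ by Lemma \ref{lem:level}.

By Lemma \ref{lem:slide}, an ascending word of height $0$ normalizes $Z$. Multiplication therefore defines a map $U_j\times U_0\to U_j$. For $x\in U_j$, put
\[
\psi(x)=\sum_{\substack{y\in U_j,\ e\in U_0\\ ye=x}}\lambda^{-\|y\|-\|e\|}.
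\]
Then
\begin{equation}\label{eqn:psi}
\psi(x)\ge\lambda^{-\|x\|},\qquad\sum_{x\in U_j}\psi(x)\le C.
\end{equation}

\begin{lemma}\label{lem:localtime}
There is $\eta>0$ such that, for all $m\ge2$ and all $u\in\UUU$ with $|u|\le m$,
\[
\omega(u)\lambda^{-|u|}\le Cm^{1-2\eta}\psi(uZ).
\]
\end{lemma}

\begin{proof}
Fix $i\ge0$, and let $N_i$ be the number of times $j$ with $h_j(u)=h(u)-i$. For such a time, write $u=u_ju_j'$ with $|u_j|=j$. The word $u_jt^i$ is ascending of height $h(u)$, and the word $t^{-i}u_j'$ is ascending of height $0$. Their cosets contribute a term of size at least $\lambda^{-|u|-2il_0}$ to $\psi(uZ)$, where $l_0$ is the length of the word $t$.

Suppose that two such times $j<j'$ give the same coset $u_jt^iZ=u_{j'}t^iZ$. The subword of $u$ between them then represents an element $c^N$ of $t^iZt^{-i}\subset Z$. All prefixes of this subword have height at most $i$, so $|N|\le Cmk^i$ by \eqref{eqn:b-bound}. The subword is geodesic, so \eqref{eqn:distortion} gives $j'-j\le C(i+\log m)$.

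Each term of $\psi(uZ)$ thus arises from at most $C2^i\log m$ of the $N_i$ times. With $K=2\lambda^{2l_0}$, we get
\[
N_i\lambda^{-|u|}\le CK^i(\log m)\,\psi(uZ).
\]
Use this for $i\le i_0=\lfloor\log m/(2\log K)\rfloor$. For larger $i$, use $\sum_iN_i\le m+1$ and $\lambda^{-|u|}\le\psi(uZ)$. Since $\omega(u)=\sum_ik^{-i}N_i$, we obtain
\[
\omega(u)\lambda^{-|u|}\le C\big(m^{1/2}\log m+mk^{-i_0}\big)\psi(uZ).
\]
Finally, $k^{-i_0}$ is bounded by a constant times a negative power of $m$.
\end{proof}

\begin{lemma}\label{lem:flat}
For all $m\ge2$ and $H\ge1$ we have $\sum_{n\le m}\Lambda(\FFF^H,n)\le CH^2m^{1-\eta}$.
\end{lemma}

\begin{proof}
For each $g\in\bigcup_{n\le m}\FFF^H_n$, choose a geodesic in $\FFF^H$ and write it as $uu'^{-1}$, as in \eqref{eqn:peak}. Then $0\le h(u),h(u')\le H$. Put $\bar b(g)=k^{-h(u)}b(g)$. By \eqref{eqn:b-bound},
\[
1+|\bar b(g)|\le C\big(\omega(u)+\omega(u')\big)\le Cm.
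\]
Since $|g|=|u|+|u'|$, Lemma \ref{lem:localtime} and \eqref{eqn:psi} give
\[
\lambda^{-|g|}\le\frac{Cm^{1-2\eta}\,\psi(uZ)\,\psi(u'Z)}{1+|\bar b(g)|}.
\]
Fix the cosets $uZ$ and $u'Z$. Then $g$ lies in the fixed set $uZu'^{-1}$, and $\bar b$ maps this set bijectively onto an arithmetic progression with difference $m_0$. So the sum of $(1+|\bar b(g)|)^{-1}$ over the elements in question is at most $C\log m$. Summing over the cosets with the help of \eqref{eqn:psi} gives the bound $CH^2m^{1-2\eta}\log m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}

Let $m$ be a large integer and put $H=m^{\eta/4}$. By Lemma \ref{lem:flat}, there is $n\in[m/2,m]$ with
\begin{equation}\label{eqn:flat-block}
\Lambda(\FFF^H,n)\le Cm^{-\eta/2}.
\end{equation}
Let $E_N$ be the set of $g\in\partial B_{Nn}$ that have a geodesic $w_g$ with $\alpha(w_g)+\beta(w_g)\le N$. We show that if $m$ is large enough, then
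\begin{equation}\label{eqn:EN}
\lambda^{-Nn}\#E_N\le2\cdot2^{-N}\qquad\text{for all }N\ge1.
\end{equation}

Divide each $w_g$ into blocks of length $n$, and put $C_3=4/\log\kappa$. By Lemma \ref{lem:valley}, the elements with $J(w_g)\ge C_3N\log m$ contribute at most $(C/m)^N$ to the left side of \eqref{eqn:EN}. This is at most $2^{-N}$ for large $m$.

For the other elements, \eqref{eqn:J} shows that at most $\zeta N$ of the blocks lie outside $\FFF^H$, where
\[
\zeta=\frac{2C_3\log m+1}{H}.
\]
For large $m$ we have $\zeta\le1/2$, and the right side of \eqref{eqn:flat-block} is less than $1$. There are at most $2^N$ choices for the positions of the blocks outside $\FFF^H$. By \eqref{eqn:flat-block} and Theorem \ref{thm:poly}, these elements contribute at most
\[
\Big(2\,(Cm^{-\eta/2})^{1/2}\,(Cm^2)^{\zeta}\Big)^N.
\]
Since $\zeta\log m\to0$ as $m\to\infty$, this is also at most $2^{-N}$ for large $m$. This proves \eqref{eqn:EN}.

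Fix such $m$ and $n$, and put $\eps=1/(2n)$. Let $w\in\SSS$ have length $Nn+n'$ with $0\le n'<n$. Its prefix $w'$ of length $Nn$ satisfies
\[
\alpha(w')+\beta(w')\le\alpha(w)+\beta(w)+\rho n\le\tfrac12(N+1)+\rho(n+1).
\]
So $w'$ represents an element of $E_N$ once $N$ is large. Hence $\Lambda(\SSS,Nn+n')\le2^{1-N}\#B_n$ for all large $N$, which proves the proposition. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Upper bounds on $\GGG$}

With $\eps$ as in Proposition \ref{prop:gap}, define the collection of \emph{good words} by
\[
\GGG=\{w\in\LLL:h(w')\ge\eps|w'|\text{ for every suffix }w'\text{ of }w\}\subset\UUU.
\]

\begin{lemma}\label{lem:decomp}
Every word in $\UUU$ is a word in $\GGG$ followed by a word in $\SSS$.
\end{lemma}

\begin{proof}
Given $u\in\UUU$, write $u=ww''$, where $w''$ is the longest suffix, possibly empty, with $h(w'')\le\eps|w''|$. A suffix of an ascending word is ascending, so $\alpha(w'')+\beta(w'')=h(w'')$ and $w''\in\SSS$. If $w'$ is a non-empty suffix of $w$, then $h(w'w'')>\eps|w'w''|$ by maximality. Hence $h(w')>\eps|w'|$.
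\end{proof}

\begin{lemma}\label{lem:upper}
The map $g\mapsto go$ from $\bigcup_n\GGG_n$ to $V$ is at most $C$-to-one. Moreover,
\[
\Lambda(\GGG,n)\le C,\qquad\Lambda(\UUU,n)\le C,\qquad\Lambda(\LLL,n)\le C(n+1).
\]
\end{lemma}

\begin{proof}
A good word $w$ of length $n$ has $h_j(w)\le h(w)-\eps(n-j)$, so $|b(w)|\le Ck^{h(w)}$ by \eqref{eqn:b-bound}. Since $b(wa^j)=b(w)\pm jk^{h(w)}$, the first statement follows. Together with \eqref{eqn:tree-upper}, it gives the bound for $\GGG$. The bound for $\UUU$ then follows from Lemma \ref{lem:decomp} and Proposition \ref{prop:gap}, and the bound for $\LLL$ follows from \eqref{eqn:peak}.
\end{proof}

This proves the upper bound in \ref{it:growth}.

\subsection{Lower bounds on $\GGG$}

The sums $\lambda^{-n}\sum_{g\in\partial B_n}e^{\theta h(g)}$ are submultiplicative in $n$. So the limit
\[
P(\theta)=\lim_{n\to\infty}\frac1n\log\Big(\lambda^{-n}\sum_{g\in\partial B_n}e^{\theta h(g)}\Big)
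\]
exists, and the $n$th sum is at least $e^{nP(\theta)}$. The function $P$ is convex and even, and $P(0)=0$. Let $v\ge0$ be its right derivative at $0$. For $\CCC\subset\LLL$, put
\[
\Lambda(\CCC,\theta,n)=\lambda^{-n}\sum_{g\in\CCC_n}e^{\theta(h(g)-vn)}.
\]
By convexity $P(\theta)\ge v\theta$, so $\Lambda(\LLL,\theta,n)\ge1$ for all $\theta\ge0$.

\begin{lemma}\label{lem:fast}
For every $\xi>0$ there are $C_\xi,\delta_\xi>0$ such that, for all $j\le n$,
\[
\#\{g\in\partial B_j:h(g)\ge vj+\xi n\}\le C_\xi e^{-\delta_\xi n}\lambda^j.
\]
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $P(\theta)<\theta(v+\xi/2)$. Then $\Lambda(\LLL,\theta,j)\le C_\xi e^{\theta\xi j/2}$ for all $j$. Markov's inequality gives the result with $\delta_\xi=\theta\xi/2$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $n\ge1$ and all $0\le\theta\le\delta/(2\rho)$,
\begin{equation}\label{eqn:lower}
1\le C\sum_{j=0}^n\Lambda(\GGG,\theta,j)\,e^{-\delta(n-j)/4}.
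\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eqn:peak} we have $h(w)\le h(u)+h(u')$. Therefore
\[
1\le\Lambda(\LLL,\theta,m)\le\sum_j\Lambda(\UUU,\theta,j)\Lambda(\UUU,\theta,m-j)\quad\text{for all }m,
\]
and so $\sum_m\Lambda(\UUU,\theta,m)=\infty$.

Call $j$ a \emph{record time} of a word if its prefix of length $j$ is ascending. Let $\RRR$ consist of the words $u\in\UUU$ with $|u|>n$ and no record time strictly between $n$ and $|u|$. Given a word in $\UUU$ of length greater than $n$, cut it at its first record time after $n$, and repeat with the remaining suffix. This writes every word in $\UUU$ as a concatenation of words in $\RRR$, followed by a word of length at most $n$. If $\sum_m\Lambda(\RRR,\theta,m)$ were less than $1$, a geometric series would show that $\sum_m\Lambda(\UUU,\theta,m)<\infty$. Hence
\[
\sum_m\Lambda(\RRR,\theta,m)\ge1.
\]

Now cut a word of $\RRR$ at its last record time that is at most $n$. The second piece is ascending, and its proper non-empty prefixes have negative height. It therefore has height at most $\rho$ and lies in $\SSS$. Applying Lemma \ref{lem:decomp} to the first piece, we write the word as a good word of some length $j\le n$, followed by two slow words of total length greater than $n-j$.

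By Proposition \ref{prop:gap}, $\Lambda(\SSS,\theta,m)\le e^{\theta\rho m}\Lambda(\SSS,m)\le Ce^{-\delta m/2}$. Thus
\[
1\le\sum_{j=0}^n\Lambda(\GGG,\theta,j)\sum_{m>n-j}C(m+1)e^{-\delta m/2},
\]
which gives \eqref{eqn:lower}.
\end{proof}

\begin{proposition}\label{prop:steady}
We have $v\ge\eps$. There are $\sigma_0>0$ and an integer $D$ such that, for every $\xi>0$ and all $n$ large enough in terms of $\xi$, the following set has at least $\sigma_0\lambda^n$ elements:
\[
X(n,\xi)=\left\{x\in V:\
\begin{aligned}
&n-D\le\|x\|\le n,\quad|h(x)-vn|\le\xi n,\\
&h(u)\ge v|u|-2\xi n\text{ for every prefix }u\text{ of }g_x
\end{aligned}
\right\}.
\]
\end{proposition}

We stress that $\sigma_0$ and $D$ do not depend on $\xi$.

\begin{proof}
Apply \eqref{eqn:lower} with $\theta=K/n$, where $K\ge2/\xi$ and $n$ is large. We remove three groups of terms from its right side.
\begin{itemize}
\item By Lemma \ref{lem:upper}, the elements $g\in\GGG_j$ with $h(g)-vj\le-\xi n/2$ contribute at most $Ce^{-K\xi/2}$. Fix $K$ so that this is at most $1/4$.
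\item By Lemma \ref{lem:fast}, the elements with $h(g)-vj\ge n/K$ contribute at most $e^{K\rho}$ times a quantity that tends to $0$ as $n\to\infty$. This is at most $1/4$ for large $n$.
\item The remaining elements have $e^{\theta(h(g)-vj)}\le e$. By Lemma \ref{lem:upper}, those with $j<n-D_0$ contribute at most $1/4$, for a constant $D_0$ that does not depend on $\xi$.
\end{itemize}
It follows that at least $C^{-1}\lambda^n$ elements $g$ satisfy
\[
g\in\GGG_j,\qquad n-D_0\le j\le n,\qquad|h(g)-vj|\le\xi n/2.
\]
These elements have $h(g)\ge\eps j$ and $\xi$ is arbitrary, so $v\ge\eps$. By Lemma \ref{lem:upper}, for large $n$ they give at least $3\sigma_0\lambda^n$ vertices $x\in V\cap T_n$ with $|h(x)-vn|\le\xi n$, where $\sigma_0>0$ does not depend on $\xi$.

By \eqref{eqn:tree-upper}, we can choose $D$ so that at most $\sigma_0\lambda^n$ vertices have $\|x\|<n-D$. Discard these. Also discard every $x\in T_n$ for which $g_x$ has a suffix $u'$ with $h(u')\ge v|u'|+\xi n$. By Lemmas \ref{lem:upper} and \ref{lem:fast}, there are $o(\lambda^n)$ such vertices. If $x$ is not discarded and $g_x=uu'$, then
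\[
h(u)\ge(vn-\xi n)-(v|u'|+\xi n)\ge v|u|-2\xi n.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eqn:tree-lower}
\#T_n\ge C^{-1}\lambda^n\qquad\text{for all }n\ge0.
\end{equation}

\subsection{Gluing at a peak}\label{sec:peak}

For $x,y\in V$, define
\[
\gamma(x,y)=g_xf_ig_y^{-1},\qquad\text{where }i=i(x,g_y^{-1}o).
\]
Then $|\gamma(x,y)|\le\|x\|+\|y\|+L$ and $|h(\gamma(x,y))-h(x)+h(y)|\le C$.

\begin{lemma}\label{lem:peak}
The map $\gamma\colon V\times V\to\Gamma$ is at most $C$-to-one.
\end{lemma}

\begin{proof}
Let $g=\gamma(x,y)$, so that $go=x*(g_y^{-1}o)$. The segment $[o,go]$ contains $g_xo_i$, and it is contained in
\[
[o,x]\cup g_x[o,f_io]\cup g[y,o].
\]
By \eqref{eqn:ceiling}, heights on the first of these segments are at most $h(x)+C_0$. On the third they are at most $h(g)+h(y)+C_0=h(x)+h(f_i)+C_0$. So the maximal height on $[o,go]$ lies between $h(x)$ and $h(x)+C$.

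Thus $g$ determines $h(x)$ up to $C$ choices. By Lemma \ref{lem:multiplicity}(b), it then determines $x$ up to $C$ choices. Finally, $g$, $x$ and $i$ determine the element $g_y$, and hence $y$.
\end{proof}

We now prove the lower bounds in \ref{it:growth} and \ref{it:law}. Let $I\subset[-v,v]$ be an interval of length $l>0$, and put $\xi=l/8$. Consider the multiples $j$ of $D+1$ for which $v(2j-n)/n$ lies in the middle half of $I$. For large $n$ there are at least $C^{-1}ln$ of them, and both $j$ and $n-j$ are at least $ln/(8v)$. The sets
\[
X(j,\xi)\times X(n-j-L,\xi)
\]
are pairwise disjoint, and by Proposition \ref{prop:steady} each has at least $\sigma_0^2\lambda^{n-L}$ elements. For large $n$, the map $\gamma$ sends them into $\{g\in B_n:h(g)/n\in I\}$. Lemma \ref{lem:peak} therefore gives
\begin{equation}\label{eqn:law-lower}
\#\{g\in B_n:h(g)/n\in I\}\ge C^{-1}l\,n\lambda^n\qquad\text{for large }n,
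\end{equation}
where $C$ does not depend on $I$. Together with the upper bound in \ref{it:growth}, this is the lower bound in \ref{it:law}.

Taking $I=[-v,v]$ gives $\#B_n\ge C^{-1}n\lambda^n$. By the upper bound in \ref{it:growth}, there is an integer $D_1$ with $\#B_{n-D_1}\le\frac12\#B_n$ for all large $n$. Then $\frac12\#B_n\le\#\partial B_{n-D_1}\cdot\#B_{D_1}$, which gives the lower bound for spheres. After enlarging $C$ to cover small $n$, this completes the proof of \ref{it:growth}.

\subsection{Uniqueness of the speed}

The bounds on $\#T_n$ in \ref{it:tree} are \eqref{eqn:tree-upper} and \eqref{eqn:tree-lower}. By Lemma \ref{lem:fast}, only $o(\lambda^n)$ vertices $x\in T_n$ have $h(x)\ge(v+\sigma)n$. The next proposition therefore completes the proof of \ref{it:tree}. We place one atypical block in many different positions and contradict the uniform upper bound; compare Pavlov's proof of uniqueness in \cite{Pa19}.

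\begin{proposition}\label{prop:speed}
For every $\sigma>0$, the set $W_n=\{x\in T_n:h(x)\le(v-\sigma)n\}$ has $o(\lambda^n)$ elements.
\end{proposition}

\begin{proof}
Suppose that $\#W_n\ge\sigma_1\lambda^n$ for some $\sigma_1>0$ and infinitely many $n$. Fix an integer $R\ge2$, put $\xi=\sigma/(8R)$, and take such an $n$ that is large in terms of $R$. The constants $\sigma_2,\sigma_3,K$ below do not depend on $R$ or $n$.

For $1\le i\le R$, let $X_i=X(in,\xi)$. The norm takes at most $D+1$ values on $X_i$. So Lemma \ref{lem:multiplicity}(a) and Proposition \ref{prop:steady} give
\[
\#(X_i*W_n)\ge2\sigma_2\lambda^{(i+1)n}.
\]
By \eqref{eqn:tree-upper}, there is $K$ such that
\[
Y_i=\{y\in X_i*W_n:\|y\|\ge(i+1)n-K\}
\]
has at least $\sigma_2\lambda^{(i+1)n}$ elements. Each $y\in Y_i$ has $\|y\|\le(i+1)n+L$, and for large $n$ it satisfies
\begin{equation}\label{eqn:slow-vertex}
h(y)\le(v+\xi)in+(v-\sigma)n+C\le v\|y\|-\sigma n/2.
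\end{equation}
By Lemma \ref{lem:multiplicity}(a) and \eqref{eqn:tree-lower}, each of the sets
\[
Q_i=Y_i*T_{(R-i)n}\subset T_{(R+1)n+2L}
\]
has at least $\sigma_3\lambda^{(R+1)n}$ elements.

We claim that these sets are disjoint. Suppose that $z\in Q_i\cap Q_{i'}$ with $i<i'$. By \eqref{eqn:star}, the segment $[o,z]$ passes within $2r_0$ of some $y\in Y_i$ and of some $x\in X_{i'}$. So one of $x,y$ lies within $4r_0$ of the segment from $o$ to the other. If it is $x$ that lies near $[o,y]$, then $d(x,y)\le C$ by Lemma \ref{lem:monotone}, because $\|x\|\ge\|y\|-D-L$. In either case, $d(y,[o,x])\le C$.

By Lemma \ref{lem:monotone}, some prefix $u$ of $g_x$ has $\|u^{-1}y\|\le C$. Hence
\[
h(y)\ge h(u)-C\ge v|u|-2\xi Rn-C\ge v\|y\|-\sigma n/4-C.
\]
For large $n$ this contradicts \eqref{eqn:slow-vertex}, and the claim follows.

Now \eqref{eqn:tree-upper} gives $R\sigma_3\le C\lambda^{2L}$. This is false for large $R$.
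\end{proof}

\subsection{The height of a typical element}

It remains to prove the upper bound in \ref{it:law}. For $\CCC\subset\LLL$ and $\sigma>0$, let
\[
\CCC^\sigma=\{w\in\CCC:\big|h(w)-v|w|\big|>\sigma|w|\}.
\]
By \ref{it:tree} and Lemma \ref{lem:upper}, $\Lambda(\GGG^\sigma,n)\to0$ for every $\sigma>0$.

Decompose a word of length $n$ in $\UUU^\sigma$ as in Lemma \ref{lem:decomp}. If $n$ is large, then either its slow part is longer than $\sqrt n$, or its good part lies in $\GGG^{\sigma/2}$. By Proposition \ref{prop:gap} and Lemma \ref{lem:upper}, it follows that $\Lambda(\UUU^\sigma,n)\to0$.

Write a geodesic for each $g\in\partial B_n$ as $uu'^{-1}$, as in \eqref{eqn:peak}. The number of elements for which $u$ or $u'$ lies in $\UUU^\sigma$ is at most
\[
C\lambda^n\sum_{j=0}^n\Lambda(\UUU^\sigma,j)=o(n\lambda^n).
\]
Every other element satisfies $|h(g)-v(2|u|-n)|\le\sigma n$, and each value of $|u|\in\{0,\dots,n\}$ accounts for at most $C\lambda^n$ elements. Let $I$ be an interval, and let $l$ be the length of $I\cap[-v,v]$. Then
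\[
\#\{g\in\partial B_n:\operatorname{dist}(h(g)/n,I)\le\sigma\}\le C\big(l+\sigma+o(1)\big)n\lambda^n.
\]
Sum this over the spheres whose radius lies between $n-\sqrt n$ and $n$; the smaller spheres contain only $o(n\lambda^n)$ elements. We obtain
\[
\#\{g\in B_n:h(g)/n\in I\}\le C\big(l+\sigma+o(1)\big)n\lambda^n.
\]
Divide by $\#B_n$, use \ref{it:growth}, and let $n\to\infty$ and then $\sigma\to0$. This proves \ref{it:law} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
When neither of $p,q$ divides the other, Lemma \ref{lem:slide} has no analogue. In $\BS(2,3)$, the element $a^N$ can be pushed through $t^{-j}$ only if $2^j$ divides $N$. The cost of crossing a valley then grows with its depth, and the proof of Lemma \ref{lem:valley} breaks down. We do not know the order of growth of $\BS(2,3)$ with its standard generators.
\end{remark}

\end{document}
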